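\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tN}{\widetilde N}
\newcommand{\tK}{\widetilde K}

\title{\bf Skew circuits and circumference in an arbitrary matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid whose largest circuit has $c$ elements. Two disjoint circuits $C_1,C_2$ are {\bf skew} if $r(C_1\cup C_2)=r(C_1)+r(C_2)$, and their {\bf linkage} is the least value of the connectivity function on a set that contains $C_1$ and avoids $C_2$. McGuinness conjectured that skew circuits whose linkage is large in terms of $k$ satisfy $|C_1|+|C_2|\le 2c-k$, and he proved this for binary matroids, with no explicit bound. We prove the conjecture for all matroids, and show that linkage $8k^2$ suffices. If any fixed binary matroid is excluded as a minor, then linkage $O(k)$ suffices, and this order is best possible. We also show that the statement fails for binary matroids if skewness is weakened to $r(C_1\cup C_2)\ge r(C_1)+r(C_2)-2$.
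\end{abstract}

\section{Introduction}

In a highly connected graph, two long cycles cannot stay apart. The best known formulation of this principle is the following conjecture (see \cite{Gro}).

\begin{conjecture}[Smith]
For $k\ge2$, any two longest cycles of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

Chen, Faudree and Gould \cite{CFG} obtained $\Omega(k^{3/5})$ common vertices. After several improvements of the exponent (see \cite{GLSTY,Chen}), Ma, Ning and Zhao \cite{MNZ} recently obtained $k/600$.

Much less is known for matroids. Let $M$ be a matroid with ground set $E$ and rank function $r$. Its {\bf circumference} $c(M)$ is the maximum size of a circuit. For $A,B\subseteq E$, put
\[
\sqcap_M(A,B)=r(A)+r(B)-r(A\cup B),\qquad \lambda_M(A)=\sqcap_M(A,E-A).
\]
The sets $A$ and $B$ are {\bf skew} if $\sqcap_M(A,B)=0$. If they are disjoint, their {\bf linkage} is
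\[
\kappa_M(A,B)=\min\{\lambda_M(A'):A\subseteq A'\subseteq E-B\}.
\]
Skew circuits are always understood to be disjoint. They play the part of vertex-disjoint cycles, and linkage plays the part of the number of disjoint paths between them.

McMurray, Reid, Wei and Wu \cite{MRWW} proved that skew circuits in a connected matroid satisfy $|C_1|+|C_2|\le 2c(M)-2$. McGuinness \cite{Mcg05} proved the bound $2(c(M)-k+1)$ for $k$-connected regular matroids whose circumference is large enough in terms of $k$. He later proposed that linkage alone should force such a bound in every matroid.

\begin{conjecture}[McGuinness \cite{Mcg24}]\label{con}
There is a function $\alpha$ such that, for every integer $k\ge0$, any skew circuits $C_1,C_2$ of any matroid $M$ with $\kappa_M(C_1,C_2)\ge\alpha(k)$ satisfy $|C_1|+|C_2|\le 2c(M)-k$.
\end{conjecture}

The main theorem of \cite{Mcg24}, which to our knowledge is the strongest previous result on the conjecture, is the binary case. Its proof uses Ramsey's theorem for $k$-uniform hypergraphs and a theorem of Balogh and Bollob\'as \cite{BB}, and no value of $\alpha(k)$ is given. We prove the whole conjecture, with a quadratic function.

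\begin{theorem}\label{main}
Let $C_1,C_2$ be skew circuits of a matroid $M$, and let $k\ge0$ be an integer. If $\kappa_M(C_1,C_2)\ge 8k^2$, then $|C_1|+|C_2|\le 2c(M)-k$.
\end{theorem}

The function $\alpha$ must grow at least linearly, even for graphic matroids. Indeed, in the prism formed by two $s$-cycles and a matching, the two $s$-cycles are skew and have linkage $s-1$, while $2c(M)-|C_1|-|C_2|=2s$. Our second theorem gives linear and nearly linear bounds under additional hypotheses.

\begin{theorem}\label{linear}
Let $C_1,C_2$ be skew circuits of a matroid $M$, and let $k\ge1$ be an integer. Then $|C_1|+|C_2|\le 2c(M)-k$ in each of the following cases.
\begin{itemize}
\item[\rm i)] For some $h\ge3$, the dual $M^*$ has no $AG(h,2)$-minor and
\[\kappa_M(C_1,C_2)\ge \max\{2^h,16h+1\}\,k.\]
\item[\rm ii)] $c(M)\ge 2k^2$ and $\kappa_M(C_1,C_2)\ge(16\log_2c(M)+33)\,k$.
\end{itemize}
\end{theorem}

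Every binary matroid is a minor of some $AG(h,2)$. So by i), linear linkage suffices in every minor-closed class that does not contain all binary matroids. For example, $\alpha(k)=49k$ works for all matroids with no $AG(3,2)$-minor, and hence for all matroids representable over a field of characteristic other than $2$. We have not been able to decide whether a linear function works for all matroids. This remains open for binary matroids as well.

Finally, it is natural to ask whether Theorem \ref{main} survives when $\sqcap_M(C_1,C_2)$ is bounded rather than zero. It does not, even for $k=1$.

\begin{theorem}\label{example}
For every $t\ge1$ there is a binary matroid $M$ with disjoint circuits $C_1,C_2$ such that $|C_1|=|C_2|=c(M)$, $\sqcap_M(C_1,C_2)=2$ and $\kappa_M(C_1,C_2)=t+2$.
\end{theorem}

\subsection{Notation}

Undefined terms are as in \cite{Oxl}. The {\bf nullity} of a set $A$ is $\eta(A)=|A|-r(A)$. We write $A-B$ for set difference and $A+B$ for symmetric difference, and we omit the braces around singletons. Subsets of a set form a vector space over $GF(2)$ under $+$, and ``linear'' refers to this structure when applied to maps. A {\bf cycle} of a binary matroid is a member of the subspace spanned by its circuits. The circuits are the minimal nonempty cycles. Every subspace is the space of cycles of a unique binary matroid.

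\section{An overview of the proof}

Let $t=\kappa_M(C_1,C_2)$ and $d=2c(M)-|C_1|-|C_2|$. Our task is to bound $t$ in terms of $d$.

As in \cite{Mcg24}, we start from Tutte's linking theorem. We then contract $C_1$, which turns the problem into one about a single circuit. The resulting minor $N$ consists of a spanning circuit $C$, of size $n$ say, and an independent set $X$ of size $t$. Every circuit of $N$ other than $C$ has at most $(n+d)/2$ elements. So when $n$ is much larger than $d$, it is enough to find a second circuit that contains nearly all of $C$.

In Section \ref{sec-red} we also attach to $N$ a binary matroid $\tN$ on the same ground set. The two matroids may differ, and in Section \ref{sec-nonbin} we describe the minimal subsets of $X$ on which they do. This will let us carry circuits of $\tN$ back to $N$.

In Section \ref{sec-free} we find a set $B\subseteq X$ of size $m\le d/2$ such that each $x\in X-B$ lies in a cycle $Z_x\subseteq C\cup B\cup x$ of $\tN$ with at most $d$ elements. If $t$ is much larger than $md$, then there are $2m+1$ of these cycles, each of which contains an element of $C$ that lies in none of the others. This is the identity matrix configuration that also arises in \cite{Mcg24}. It is cheap to find here because the cycles are short. In Section \ref{sec-par} a parity argument shows that adding a suitable nonempty subfamily of these cycles to $C$ gives a circuit, and this circuit is too large.

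\section{From linkage to a spanning circuit}\label{sec-red}

We need Tutte's linking theorem \cite{Tut} in the following form (see also \cite{Oxl}).

\begin{theorem}[Tutte]\label{tutte}
If $A$ and $B$ are disjoint sets in a matroid $M$, then there is a set $W\subseteq E(M)-(A\cup B)$ with $\sqcap_{M/W}(A,B)=\kappa_M(A,B)$.
\end{theorem}

We also use a standard fact about sets of nullity two.

\begin{observation}\label{theta}
Let $C$ be a circuit of a matroid $M_0$, and let $D$ be a circuit of $M_0/C$ that is not a circuit of $M_0$. Then there is a partition of $C$ into $s\ge2$ nonempty sets $P_1,\dots,P_s$ such that the circuits of $M_0$ in $C\cup D$ are $C$ and the sets $D\cup(C-P_i)$.
\end{observation}

\begin{proof}
Let $Y\ne C$ be a circuit in $C\cup D$. Then $Y-C$ is a nonempty union of circuits of $M_0/C$, so $Y\supseteq D$. For each $e\in C$, the set $(C-e)\cup D$ has nullity one, so exactly one such $Y$ avoids $e$. Hence the sets $C-Y$ partition $C$. There are at least two of them because $D$ is not a circuit.
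\end{proof}

\subsection{The minor $N$}

From here to the end of Section \ref{sec-end}, let $C_1,C_2$ be skew circuits of $M$ with $t=\kappa_M(C_1,C_2)\ge1$, and put
\[
d=2c(M)-|C_1|-|C_2|,\qquad C=C_2,\qquad n=|C|.
\]

\begin{lemma}\label{minor}
There is a minor $N$ of $M$ in which $C$ is a spanning circuit, $X=E(N)-C$ is an independent set of size $t$, and
\begin{equation}\label{short}
|D|\le\frac{n+d}2\quad\text{for every circuit $D\ne C$ of $N$.}
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{tutte}, we may choose a minimal set $W\subseteq E(M)-(C_1\cup C_2)$ with $\sqcap_{M/W}(C_1,C_2)\ge t$. We have
\[
\sqcap_{M/W}(C_1,C_2)=\bigl[r(C_1\cup W)-r(C_1\cup C_2\cup W)\bigr]+\bigl[r(C_2\cup W)-r(W)\bigr].
\]
Suppose that some $w\in W$ lies in the closure of $C_1\cup(W-w)$. Removing $w$ from $W$ does not change the first bracket, and by submodularity it does not decrease the second. This contradicts minimality. So $W$ is independent in $M/C_1$, and by symmetry in $M/C_2$. Since $C_1$ and $C_2$ are skew, the display now gives
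\[
t\le |W|-r_{M/(C_1\cup C_2)}(W).
\]
Let $W_0$ be a basis of $W$ in $M/(C_1\cup C_2)$, choose $X\subseteq W-W_0$ of size $t$, and let $M_0=(M/W_0)|(C_1\cup C_2\cup X)$. In $M_0$, the sets $C_1$ and $C_2$ are skew circuits whose union is spanning. Also $X$ is independent in both $M_0/C_1$ and $M_0/C_2$. Put $N=M_0/C_1$. Then $C=C_2$ is a spanning circuit of $N$, and $X$ is independent in $N$.

Let $D\neq C$ be a circuit of $N$. It is not a circuit of $M_0$, since $C_2\cup X$ has nullity one in $M_0$. By Observation \ref{theta}, some circuit of $M_0$ contains $D$ and at least half of $C_1$. Thus $|D|\le c(M)-|C_1|/2=(n+d)/2$.
\end{proof}

Fix such a minor $N$. As $N$ has rank $n-1$, we have $t<n$. In particular, $t<9d$ if $n\le 9d$. Until Section \ref{sec-end} we therefore assume that
\begin{equation}\label{large}
n>9d.
\end{equation}

\subsection{The circuits $D_x$ and the matroid $\tN$}

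Let $x\in X$, and apply Observation \ref{theta} to $N$ with $D=\{x\}$. One of the resulting circuits has at least $1+n(s-1)/s$ elements. By \eqref{short} we get $d\ge2$, and by \eqref{short} and \eqref{large} we get $s=2$. So $C\cup x$ contains exactly two circuits through $x$. If we call one of them $D_x$, the other is $D_x+C$.

Let $\tN$ be the binary matroid on $C\cup X$ whose space of cycles is spanned by $C$ and the sets $D_x$. Until the end of Section \ref{sec-end}, the word cycle means a cycle of $\tN$. For $I\subseteq X$, write $D_I=\sum_{x\in I}D_x$. Exactly two cycles meet $X$ in $I$, namely $D_I$ and $D_I+C$. Put
\[
N_I=N|(C\cup I),\qquad \tN_I=\tN|(C\cup I).
\]
Both matroids have $C$ as a spanning circuit. We call $I$ {\bf faithful} if $N_I=\tN_I$. Sets of size at most one are faithful, and so are subsets of faithful sets.

Finally, a set $A\subseteq C$ is {\bf balanced} if $(n-d)/2\le|A|\le(n+d)/2$.

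\section{When $N$ and $\tN$ differ}\label{sec-nonbin}

The example to keep in mind is the non-Fano matroid $N$, with $X$ its relaxed line. Here $\tN$ is the Fano matroid. The next lemma says that every minimal unfaithful set behaves in a similar way. Comparing a matroid with the binary matroid that has the same fundamental circuits is a classical technique; see \cite{Oxl}.

\begin{lemma}\label{relax}
Let $I\subseteq X$ be a minimal unfaithful set. Then the following hold.
\begin{itemize}
\item[\rm a)] $|I|$ is odd.
\item[\rm b)] Each circuit of $\tN_I$ is contained in a circuit of $N_I$.
\item[\rm c)] There are a cycle $Z$ with $Z\cap X=I$ and a partition of $C-Z$ into sets $T_1,\dots,T_\rho$, where $\rho=|I|+1$, such that each $Z\cup T_i$ is a circuit of $N_I$, and for all $i\ne j$ some cycle $Y_{ij}$ of $\tN_I$ satisfies $Y_{ij}-Z=T_i\cup T_j$.
\end{itemize}
\end{lemma}

\begin{proof}
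We work in the duals $K=N_I^*$ and $\tK=\tN_I^*$. Both have rank $\rho=|I|+1\ge3$. In both, $C$ is a cocircuit, so $I$ is an independent hyperplane and there are no loops. By minimality, $K/x=\tK/x$ for all $x\in I$.

Suppose that $G$ is a basis of one of these two matroids, say $K_1$, but not of the other, $K_0$. Since $K_0/x=K_1/x$ for $x\in I$, we have $G\cap I=\emptyset$. For each $x\in I$, the set $G$ spans $K_1/x=K_0/x$ but does not span $K_0$, so $x\notin\cl_{K_0}(G)$. Let $G_0\subseteq G$ be a circuit of $K_0$. Then $G_0$ is a circuit of $K_0/x=K_1/x$ and is independent in $K_1$. Therefore $G_0\cup x$ is a circuit of $K_1$ for every $x\in I$. It follows that $\cl_{K_1}(G_0)$ properly contains the hyperplane $I$, and so $G_0=G$. If $K_1$ were binary, then the sum of the circuits $G\cup x$ and $G\cup y$, for distinct $x,y\in I$, would be a dependent subset of $I$. Thus $K_1=K$ and $K_0=\tK$. We have proved:

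\begin{itemize}
\item[$(*)$] Every basis of $\tK$ is a basis of $K$. Every other basis of $K$ is a circuit of $\tK$ whose closure in $\tK$ is contained in $C$.
\end{itemize}

In particular, $K$ and $\tK$ have the same independent sets of size at most $\rho-1$. If $G'$ is such a set, then the first sentence of $(*)$ gives
\begin{equation}\label{closure}
\cl_K(G')\subseteq\cl_{\tK}(G')\quad\text{when }|G'|=\rho-1.
\end{equation}
So every hyperplane of $\tK$ contains a hyperplane of $K$. Taking complements proves b).

As $K\ne\tK$, some basis $G=\{g_1,\dots,g_\rho\}$ of $K$ is a circuit of $\tK$. It is a cocircuit of the binary matroid $\tN_I$ and lies in the circuit $C$. Hence $\rho$ is even, which proves a).

Let $T=\cl_{\tK}(G)\subseteq C$. This is a hyperplane of $\tK$, so $Z=(C\cup I)-T$ is a circuit of $\tN_I$ containing $I$. Let $T_i$ be the parallel class of $g_i$, which is the same in $K$ and in $\tK$. We claim that the sets $T_i$ partition $T$. Let $e\in T-G$. Since $\tK$ is binary, $G$ splits into nonempty sets $G'$ and $G''$ such that $G'\cup e$ and $G''\cup e$ are circuits of $\tK$. If both $G'$ and $G''$ have at least two elements, then these circuits have at most $\rho-1$ elements, so they are dependent in $K$. Then $e\in\cl_K(G')\cap\cl_K(G'')$. This is impossible, because $G$ is independent in $K$ and $e$ is not a loop. So $e$ is parallel to some $g_i$, as claimed.

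By \eqref{closure}, the hyperplane $\cl_K(G-g_i)$ lies in $T$. It therefore equals $T-T_i$, and so $Z\cup T_i$ is a circuit of $N_I$. Lastly, $\{g_i,g_j\}$ is a cocircuit of $\tK|G$. Hence some cocircuit $Y_{ij}$ of $\tK$ meets $G$ in $\{g_i,g_j\}$. Being a union of parallel classes, it meets $T$ in $T_i\cup T_j$. This proves c).
\end{proof}

Together with \eqref{short}, part c) shows that the cycles of $\tN_I$ cannot behave like balanced sets, even outside a small exceptional set $L$.

\begin{lemma}\label{criterion}
Let $I\subseteq X$ be a minimal unfaithful set and let $L\subseteq C$. Suppose that $\phi$ is a linear map from the cycles of $\tN_I$ to the subsets of $C$ such that, for each cycle $Y$ of $\tN_I$,
\begin{itemize}
\item[\rm i)] $\phi(Y)-L=(Y\cap C)-L$;
\item[\rm ii)] $\phi(Y)$ is empty, balanced or equal to $C$;
\item[\rm iii)] $\phi(Y)$ is balanced if $I\subseteq Y$.
\end{itemize}
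Then $n\le 9d+8|L|$.
\end{lemma}

\begin{proof}
Suppose not. Take $Z$, $T_i$ and $Y_{ij}$ from Lemma \ref{relax}, and let $A=\phi(Z)$. By iii), $A$ is balanced. By i), $|Z|\ge|A|-|L\cap A|$. Applying \eqref{short} to the circuit $Z\cup T_i$, we obtain
\begin{equation}\label{Ti}
|T_i|\le\frac{n+d}2-|A|+|L\cap A|\quad\text{for all }i.
\end{equation}
The set $C-(Z\cup L)=C-(A\cup L)$ is nonempty, since $|A|+|L|<n$. So we may choose $i$ with $T_i\not\subseteq L$. Take any $j\ne i$ and put $A'=\phi(Y_{ij})$. By i),
\[
A'-(A\cup L)=(T_i\cup T_j)-L\ne\emptyset .
\]
Thus $A'$ and $A+A'=\phi(Z+Y_{ij})$ are nonempty, and by ii) each has at least $(n-d)/2$ elements. Also, by \eqref{Ti},
\[
|A'-A|\le|T_i|+|T_j|+|L-A|\le n+d-2|A|+2|L|.
\]
Consequently
\[
n-d\le|A'|+|A+A'|=|A|+2|A'-A|\le 2n+2d-3|A|+4|L|.
\]
Since $|A|\ge(n-d)/2$, this gives $n\le9d+8|L|$, a contradiction.
\end{proof}

\section{Free sets and short cycles}\label{sec-free}

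Call a set $B\subseteq X$ {\bf free} if it is faithful and, for every nonempty $I\subseteq B$, both $D_I$ and $D_I+C$ are circuits of $\tN$. Singletons are free, and subsets of free sets are free.

\begin{observation}\label{free}
If $B$ is free, then $D_I\cap C$ is balanced for every nonempty $I\subseteq B$, and $|B|\le d/2$.
\end{observation}

\begin{proof}
The sets $D_I$ and $D_I+C$ are circuits of $N$, and their intersections with $C$ partition $C$. So the first assertion follows from \eqref{short}. If $B\neq\emptyset$, then \eqref{short} also gives $n+2|B|=|D_B|+|D_B+C|\le n+d$.
\end{proof}

\begin{lemma}\label{small}
If $J\subseteq X$ is a minimal set that is not free, then there is a cycle $Z$ with $Z\cap X=J$ and $|Z|\le d$.
\end{lemma}

\begin{proof}
Suppose first that $D_J$ and $D_J+C$ are both circuits of $\tN$. Then $J$ is a minimal unfaithful set. By Lemma \ref{relax} b), each of these two circuits lies in a circuit of $N$ other than $C$. By \eqref{short}, their intersections with $C$ are balanced. Together with Observation \ref{free}, this shows that $\phi(Y)=Y\cap C$ satisfies the hypotheses of Lemma \ref{criterion} with $I=J$ and $L=\emptyset$. That contradicts \eqref{large}.

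So some $Y\in\{D_J,D_J+C\}$ is the disjoint union of two nonempty cycles $Y_1$ and $Y_2$. Let $Z=Y+C$. If $Y_1$ or $Y_2$ avoids $X$, then it equals $C$. In that case $Z=J$, and $|J|\le d/2+1\le d$ by Observation \ref{free}. Otherwise each $Y_i\cap X$ is a nonempty proper subset of $J$, and hence is free. Then $Y_1+C$ and $Y_2+C$ are circuits of $N$ other than $C$, and
\[
n+|Z|=2n-|Y\cap C|+|J|=|Y_1+C|+|Y_2+C|\le n+d. \qedhere
\]
\end{proof}

\subsection{The cycles $Z_x$}

Fix a maximal free set $B$, and let $m=|B|$. Then $1\le m\le d/2$. For each $x\in X-B$, the set $B\cup x$ contains a minimal set that is not free. This set contains $x$ and has at least two elements. So Lemma \ref{small} provides a cycle $Z_x$ with
\begin{equation}\label{Zx}
x\in Z_x\subseteq C\cup B\cup x,\qquad Z_x\cap B\ne\emptyset,\qquad |Z_x\cap C|\le d-2 .
\end{equation}
For $S\subseteq X-B$, write
\[
Z_S=\sum_{x\in S}Z_x,\qquad L(S)=\bigcup_{x\in S}(Z_x\cap C).
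\]

A uniformly random subset of $B$ meets the nonempty set $Z_x\cap B$ in an odd number of elements with probability $1/2$. We may therefore fix $B_0\subseteq B$ such that
\begin{equation}\label{half}
X_0=\{x\in X-B:\ |Z_x\cap B_0|\text{ is odd}\}\quad\text{satisfies}\quad |X_0|\ge\frac{t-m}2 .
\end{equation}
We pass to $X_0$ in order to take advantage of Lemma \ref{relax} a).

\begin{lemma}\label{faithful}
If $S\subseteq X_0$ and $n>9d+8|L(S)|$, then $S$ is faithful.
\end{lemma}

\begin{proof}
Otherwise $S$ contains a minimal unfaithful set $I$. For a cycle $Y$ of $\tN_I$, the cycle $Y'=Y+Z_{Y\cap X}$ lies in $C\cup B$ and depends linearly on $Y$. Put $\phi(Y)=Y'\cap C$. We check the conditions of Lemma \ref{criterion} with $L=L(S)$. Condition i) is clear, and ii) follows from Observation \ref{free}. Suppose that $I\subseteq Y$. Then $Y'\cap B_0=Z_I\cap B_0$ has odd size, because $I\subseteq X_0$ and $|I|$ is odd. So $Y'$ meets $B$, and $\phi(Y)$ is balanced by Observation \ref{free}. Thus iii) holds, and Lemma \ref{criterion} gives a contradiction.
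\end{proof}

\section{A parity argument}\label{sec-par}

Call $S\subseteq X-B$ {\bf irredundant} if for each $x\in S$ there is an element $p_x\in Z_x\cap C$ that does not lie in $L(S-x)$. The next proof uses the counting argument behind the Chevalley--Warning theorem \cite{War}. Finding a second long cycle by parity is an idea familiar from Thomason's work on Hamilton cycles \cite{Tho}.

\begin{lemma}\label{parity}
If $S$ is irredundant and $|S|>2m$, then there is a nonempty $U\subseteq S$ such that $C+Z_U$ is a circuit of $\tN$ contained in $C\cup U$.
\end{lemma}

\begin{proof}
For $U\subseteq S$, define a linear map $\theta_U$ on the subsets of $B$ by
\[
\theta_U(I)=I+\sum_{x\in U,\ p_x\in D_I}(Z_x\cap B).
\]
Let $u\in GF(2)^S$ be the indicator vector of $U$. The $m\times m$ matrix $\Theta(u)$ of $\theta_U$ has entries of degree at most one in $u$, and $\Theta(0)$ is the identity. Consider the polynomial
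\[
F(u)=\det\Theta(u)\cdot\prod_{b\in B}\Bigl(1+\sum_{x\in S,\ b\in Z_x}u_x\Bigr).
\]
Its degree is at most $2m<|S|$. Each of its monomials therefore omits a variable, and so $\sum_uF(u)=0$ in $GF(2)$. As $F(0)=1$, there is a nonempty $U$ with $F(u)=1$. For this $U$, the map $\theta_U$ is injective and $Z_U\cap B=\emptyset$.

The cycle $Y=C+Z_U$ thus satisfies $U\subseteq Y\subseteq C\cup U$. Let $V\subseteq Y$ be a cycle. We must show that $V\in\{\emptyset,Y\}$. With $U'=V\cap X$, the cycle $V+Z_{U'}$ lies in $C\cup B$, so it is $D_I$ or $D_I+C$ for some $I\subseteq B$. Replacing $V$ by $V+Y$ if necessary, we may assume that
\[
V=D_I+Z_{U'},\qquad U'\subseteq U .
\]
For $x\in U$ we have $p_x\in Z_U$, so $p_x\notin Y$ and hence $p_x\notin V$. Moreover, $p_x\in Z_{U'}$ if and only if $x\in U'$. It follows that $U'=\{x\in U:p_x\in D_I\}$. Therefore $\theta_U(I)=V\cap B=\emptyset$. Injectivity gives $I=\emptyset$, and then $U'=\emptyset$ and $V=\emptyset$.
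\end{proof}

\begin{lemma}\label{bound}
$t\le 9d+8(2m+1)(d-2)$.
\end{lemma}

\begin{proof}
Since $t<n$, we may assume that $n>9d+8(2m+1)(d-2)$. By \eqref{Zx} and Lemma \ref{faithful}, every set $S\subseteq X_0$ with $|L(S)|\le(2m+1)(d-2)$ is then faithful. This includes every subset of $X_0$ of size $2m+1$.

Suppose that $X_0$ contains an irredundant set $S$ of size $2m+1$. As $S$ is faithful, the circuit $C+Z_U$ given by Lemma \ref{parity} is a circuit of $N$. It differs from $C$, and it has at least $n-|L(S)|>(n+d)/2$ elements. This contradicts \eqref{short}.

Subsets of irredundant sets are irredundant, so every irredundant subset of $X_0$ has at most $2m$ elements. A minimal set $S\subseteq X_0$ with $L(S)=L(X_0)$ is irredundant. Hence $|L(X_0)|\le2m(d-2)$, and in particular $X_0$ is faithful. Since $X_0$ is independent in $N$, it is independent in $\tN$. So no nonempty $U\subseteq X_0$ has $Z_U=U$. In other words, the linear map $U\mapsto Z_U-U$, from subsets of $X_0$ to subsets of $L(X_0)\cup B$, is injective. Thus $|X_0|\le2m(d-2)+m$. By \eqref{half},
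\[
t\le4m(d-2)+3m,
\]
and this is less than the stated bound because $m\le d/2$.
\end{proof}

\section{Completing the proofs of Theorems \ref{main} and \ref{linear}}\label{sec-end}

Theorem \ref{main} is trivial for $k=0$. So in both theorems we may assume that $k\ge1$, and then $t\ge1$. Suppose that the conclusion fails, so that $d\le k-1$. If $n\le9d$, then $t<9(k-1)$, which contradicts each of the hypotheses on $t$. Hence \eqref{large} holds, and Lemma \ref{bound} applies.

\begin{proof}[Proof of Theorem \ref{main}]
Since $2m\le d$, we have
\[
t\le9d+8(d+1)(d-2)=8d^2+d-16<8(d+1)^2\le8k^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Lemma \ref{bound} gives $t\le(16m+17)d$. We bound $m$ by the usual Fourier estimates for sets of small bias.

Let $B'\subseteq B$. For $e\in C$, let $v_e=\{b\in B':e\in D_b\}$. For $v\subseteq B'$, let $n_v$ be the number of $e\in C$ with $v_e=v$. For $I\subseteq B'$, put
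\[
\sigma(I)=\sum_{v\subseteq B'}(-1)^{|v\cap I|}\,n_v=n-2|D_I\cap C|.
\]
Then $\sigma(\emptyset)=n$, and $|\sigma(I)|\le d$ for $I\ne\emptyset$ by Observation \ref{free}.

i) If $m\le h-1$, then $t\le(16h+1)d<(16h+1)k$, a contradiction. So we may take $|B'|=h$. We have $n>t\ge2^hk>2^hd$. By Fourier inversion, every $v\subseteq B'$ satisfies
\[
2^hn_v=\sum_{I\subseteq B'}(-1)^{|v\cap I|}\sigma(I)\ge n-(2^h-1)d>0 .
\]
As $B'$ is faithful, $N_{B'}^*$ is represented over $GF(2)$ by the matrix whose rows are the indicator vectors of $C$ and of the sets $D_b$ with $b\in B'$. The column of an element $e\in C$ is a $1$ followed by the indicator vector of $v_e$. All $2^h$ such columns occur. So $N_{B'}^*$, which is a minor of $M^*$, has an $AG(h,2)$-restriction. This is a contradiction.

ii) Take $B'=B$. By Parseval's identity,
\[
2^mn\le2^m\sum_vn_v^2=\sum_I\sigma(I)^2\le n^2+2^md^2 .
\]
Since $|C_1|\le c(M)$, we have $n\ge c(M)-d\ge2(d+1)^2-d\ge2d^2$. It follows that $2^m\le2n\le2c(M)$. Therefore $t\le(16\log_2c(M)+33)d$, which contradicts the hypothesis as $d<k$.
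\end{proof}

\section{The case where $C_1$ and $C_2$ are not skew}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\ell=t^2+1$. Take three vertices $a,b,v$ and six internally disjoint paths of length $\ell$: paths $P,Q$ from $a$ to $b$, paths $R_1,R_2$ from $a$ to $v$, and paths $S_1,S_2$ from $b$ to $v$. Let $w_1,\dots,w_t$ be consecutive internal vertices of $P$, and join $w_i$ to $v$ by an edge $x_i$. Call the resulting graph $G$, and let $X=\{x_1,\dots,x_t\}$. We identify subgraphs with their edge sets. Choose disjoint sets $Q_1,\dots,Q_t\subseteq Q$, each of size $t$. One edge of $Q$ is left over.

For a subgraph $H$ of $G$ with all degrees even, put
\[
I(H)=\{i:x_i\in H\},\qquad \widehat H=H+\bigcup_{i\in I(H)}Q_i .
\]
The map $H\mapsto\widehat H$ is linear and injective. Let $M$ be the binary matroid whose cycles are the sets $\widehat H$, and let
\[
C_1=P\cup R_1\cup S_1,\qquad C_2=Q\cup R_2\cup S_2 .
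\]
Note that each $H$ contains all or none of $Q$, and likewise of each $R_j$ and each $S_j$.

If $\widehat H$ avoids $Q$, then $H$ avoids the leftover edge and hence all of $Q$, which forces $I(H)=\emptyset$. If $\widehat H$ avoids $P$, then $I(H)=\emptyset$ by the parity of the degrees at the vertices $w_i$. So for $j=1,2$, the only nonempty cycle of $M$ in $C_j\cup X$ is $C_j$. In particular, $C_1$ and $C_2$ are circuits of size $3\ell$. We have $\eta(C_1\cup C_2)=4$ and $\eta(E(M))=t+4$. Hence $\sqcap_M(C_1,C_2)=2$, and every set $A$ with $C_1\subseteq A\subseteq E(M)-C_2$ satisfies
\[
\lambda_M(A)=\eta(E(M))-\eta(A)-\eta(E(M)-A)=t+2 .
\]
It remains to show that every circuit $\widehat H$ of $M$ has at most $3\ell$ elements. Write $I=I(H)$.

Suppose first that $H$ avoids $Q$. Every even subgraph $H'\subseteq H$ then has $\widehat{H'}\subseteq\widehat H$. So $H$ is a circuit of $G$, and $|I|\le2$. If $I=\emptyset$, then $|\widehat H|\le3\ell$. If $|I|=1$, then $H$ consists of an edge $x_i$, a proper subpath of $P$ and one of $R_1,R_2,S_1,S_2$, so $|\widehat H|\le2\ell+t\le3\ell$. If $|I|=2$, then $H$ consists of two edges of $X$ and at most $t-1$ edges of $P$, so $|\widehat H|\le3t+1\le3\ell$.

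Suppose now that $Q\subseteq H$, and let $F=H-(Q\cup X)$. Then
\[
|\widehat H|=|F|+\ell-|I|(t-1).
\]
The subgraph $F$ is a forest, since a circuit of $G$ inside $F$ would be a cycle of $M$ properly contained in $\widehat H$. If $F$ contains at most one of $R_1,R_2,S_1,S_2$, then $|F|\le2\ell$ and we are done. Otherwise $F$ contains exactly one $R_i$ and exactly one $S_j$. By parity at $a$ and at $b$, neither end edge of $P$ is in $H$. So $H\cap P$ lies between $w_1$ and $w_t$, and it is empty if $I=\emptyset$. Thus $|F|\le2\ell+|I|(t-1)$, and again $|\widehat H|\le3\ell$.
\end{proof}

\end{document}
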